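\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\{0,1\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\mL}{\mathsf{mL}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\mKW}{\mathit{mKW}}
\newcommand{\NS}{\mathit{NS}}
\newcommand{\gd}{\mathrm{gd}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\dns}{\mathrm{density}}
\newcommand{\rout}{\rho_{\mathrm{out}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
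\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title{Short Proofs of KRW Composition Theorems via Thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is a long-standing challenge to prove that $\mathbf{P}\not\subseteq\mathbf{NC}^1$. The separation would follow from the conjecture of Karchmer, Raz, and Wigderson that depth complexity is roughly additive under composition. De Rezende, Meir, Nordstr\"om, Pitassi, and Robere proved a monotone version of this conjecture, for every outer function and every inner function whose hardness comes from lifting with a low-discrepancy gadget.

We give a short proof of their monotone composition theorem. The proof uses only counting, and it relies on no earlier lifting or composition result. It also needs less from the gadget, namely, that it has no large monochromatic rectangle. We complement it with a short self-contained proof of their semi-monotone composition theorem.
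\end{abstract}

\section{Introduction}

No function in $\mathbf{P}$ is known to require circuits of super-logarithmic depth. Karchmer, Raz, and Wigderson \cite{KRW95} showed that such a function could be obtained by understanding composition. Given $f:\B^m\to\B$ and $g:\B^n\to\B$, the function $f\diamond g$ takes an $m\times n$ matrix, applies $g$ to every row, and applies $f$ to the resulting column. The \emph{KRW conjecture} asserts that the depth complexity of $f\diamond g$ is roughly the sum of those of $f$ and $g$. This paper concerns its monotone version.

\paragraph*{Karchmer--Wigderson relations.}
Let $f$ be monotone and non-constant. In the communication problem $\mKW_f$, Alice holds $a\in f^{-1}(1)$, Bob holds $b\in f^{-1}(0)$, and they look for an index $i$ with $a_i>b_i$. The least number of leaves in a protocol for this problem, denoted $\LL(\mKW_f)$, equals the monotone formula size of $f$ \cite{KW90}. We write $\mKW_f\diamond\mKW_g$ for $\mKW_{f\diamond g}$.

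\paragraph*{Previous work on the KRW conjecture.}
Versions of the conjecture are known when the inner part is the universal relation \cite{EIRS01,GMWW17,KM18} or parity \cite{H98,DM18}. De Rezende et al.\ \cite{RMNPR24} handled a broad family of inner functions in the monotone setting, including $s$-$t$-connectivity, clique, and generation. Later works treat other variants, such as strong composition \cite{M23} and the composition of the universal relation with a random function \cite{CKMS26}. We are not aware of any other proof of the theorems of \cite{RMNPR24}.

\paragraph*{Previous work on lifting.}
A lifting theorem bounds the communication complexity of a search problem $S$ composed with a gadget $\gd$ in terms of the query complexity $\Q(S)$. The original argument of Raz and McKenzie \cite{RM99,GPW15} is combinatorial and is based on \emph{thick} sets. It was extended from the index gadget to gadgets that have ``hitting distributions'' of monochromatic rectangles \cite{CKLM19,WYY17}. A simple proof for the index gadget via sunflowers appears in \cite{LMMPZ22}.

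General low-discrepancy gadgets have so far required a more involved argument \cite{CFKMP19,MM22}. It tracks min-entropy, and it controls ``dangerous values'' using the XOR lemma for discrepancy and Vazirani's lemma. The proof in \cite{RMNPR24} generalizes the simulation of \cite{CFKMP19} and imports its main technical lemma.

\subsection{Our results}

Our main contribution is a new proof of the following theorem, which we state with explicit constants. The definitions are recalled in Section~\ref{sec:prelim}.

\begin{theorem}[{monotone composition theorem, \cite[Theorem 3.1]{RMNPR24}}]\label{thm:main}
Let $\eta>0$ and $c=\lceil 160/\eta\rceil$. Let $f:\B^m\to\B$ and $g:\B^n\to\B$ be monotone and non-constant. Let $S\subseteq\B^\ell\times\cO$ be a search problem, and let $\gd:\B^t\times\B^t\to\B$ have discrepancy at most $2^{-\eta t}$, where $t\ge c\log(m\ell)$. If $S\diamond\gd$ reduces to $\mKW_g$, then
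\[
\log\LL(\mKW_f\diamond\mKW_g)\ge\log\LL(\mKW_f)+\Q(S)\cdot t/c.
\]
\end{theorem}

On the way, we prove a lifting theorem for every gadget without large monochromatic rectangles (Theorem~\ref{thm:lifting}). It implies the deterministic parts of the main theorems of \cite{CFKMP19,MM22}. We also give a shorter proof of the second result of \cite{RMNPR24}, the semi-monotone composition theorem (Theorem~\ref{thm:semi}). That proof uses their matrix, and it does not need their assumption that the reduction is injective.

\subsection{Our techniques}

We keep the outline of \cite{RMNPR24}, which goes back to \cite{EIRS01,KM18}: a \emph{structure theorem} says that on any rectangle where the composition is easy, the outer relation is almost solved. We also take from \cite{RMNPR24} the initial reduction, the measure of progress on the outer relation, the way in which rows are made useless, and the idea of measuring the potential of the simulation relative to its initial set. Two new arguments replace the technical parts.

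\paragraph*{Answering a query.}
The Raz--McKenzie simulation queries a coordinate when one player, say Alice, has revealed much about it. It then restricts that coordinate to a monochromatic rectangle of the gadget and projects it away, which makes Alice's set denser. In \cite{CKLM19}, both sides of this rectangle must be large enough to hit any given large set. This excludes random gadgets, in which every monochromatic rectangle has a side of size $O(t)$.

We observe that Bob's side can be a single point. Fixing his coordinate preserves thickness, and on average it preserves density. Only Alice needs to gain from the projection. The simulation of \cite{CFKMP19} is asymmetric as well, but it fixes the coordinates of the player who has revealed information, whereas we fix the coordinate of the other player. With this change, min-entropy and dangerous values are no longer needed.

\paragraph*{Finding hard inputs.}
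In \cite{RMNPR24}, hard inputs are found by a bucketing argument followed by an iterative procedure that has its own potential analysis. We instead choose one partial assignment to the outer input that maximizes a certain average. Maximality says that no remaining row is predictable, and a weighted form of the usual pruning lemma then yields a thick set.

\paragraph*{Organization of this paper.}
Section~\ref{sec:prelim} contains definitions and three elementary tools. Section~\ref{sec:monotone} derives Theorem~\ref{thm:main} from the lifting theorem, which is proved in Section~\ref{sec:lifting}. Section~\ref{sec:semi} treats semi-monotone composition and is independent of those two sections. Section~\ref{sec:open} lists open questions.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$, and $\E[h]$ is the average of a function $h$ over its domain. Every input $z$ of a search problem $S$ is assumed to have a non-empty set $S(z)$ of solutions. We write $\Q(S)$ for the least depth of a decision tree that solves $S$.

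\subsection{Communication complexity}

For a communication problem $P$ and a rectangle $R$ of inputs, $\LL(P|R)$ and $\CC(P|R)$ denote the least number of leaves and the least depth of a deterministic protocol that solves $P$ on $R$. Both are $0$ if $R$ is empty, and we omit $R$ when it is the whole domain. A \emph{cut} divides a rectangle into two by partitioning one of its sides. The measure $\LL(P|\cdot)$ is subadditive under cuts, since one player can announce the part that contains the input.

A \emph{reduction} from $P$ to $P'$ is a triple of maps $\rho_A,\rho_B,\rout$ such that $\rout$ sends every solution of $P'$ on $(\rho_A(x),\rho_B(y))$ to a solution of $P$ on $(x,y)$. It implies $\LL(P)\le\LL(P')$.

The next lemma is the standard step in protocol balancing (cf.\ \cite{KN97}).

\begin{lemma}[splitting]\label{lem:split}
Let $L=\LL(P|R)$ and $0<s\le L-1$. Three cuts divide $R$ into four rectangles, two of protocol size less than $s$, and two of protocol sizes $L_0,L_1\le L-s$ with $L_0+L_1\le L$. Consequently, $\CC(P|R)\le3\log\LL(P|R)$ for every non-empty $R$.
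\end{lemma}

\begin{proof}
Write $R=\cX\times\cY$. In an optimal protocol, let $v$ be a deepest vertex whose subtree has more than $L-s$ leaves, and let $\cX_v\times\cY_v$ be its rectangle. Inputs in $(\cX\setminus\cX_v)\times\cY$ and in $\cX_v\times(\cY\setminus\cY_v)$ reach only the fewer than $s$ leaves outside this subtree. Since $L-s\ge1$, the vertex $v$ has two children, and they give the other two rectangles. The last assertion follows by induction, taking $s=L/2$ whenever $L\ge2$.
\end{proof}

\subsection{Gadgets}

Let $\gd:\Lambda\times\Lambda\to\B$, and let $S$ be a search problem on $\B^E$, where $\Lambda$ and $E$ are finite. In the \emph{lifted problem} $S\diamond\gd$, the players hold $x,y\in\Lambda^E$ and must solve $S$ on $(\gd(x_e,y_e))_{e\in E}$. The \emph{discrepancy} of $\gd$ is the maximum of $|\Lambda|^{-2}\bigl|\sum_{u\in\Gamma,w\in\Gamma'}(-1)^{\gd(u,w)}\bigr|$ over all $\Gamma,\Gamma'\subseteq\Lambda$.

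\begin{definition}
For $\varepsilon>0$, the gadget $\gd$ is an \emph{$\varepsilon$-disperser} if it is non-constant on every rectangle $\Gamma\times\Gamma'$ with $|\Gamma|,|\Gamma'|\ge\varepsilon|\Lambda|$.
\end{definition}

In particular, a gadget of discrepancy less than $\varepsilon^2$ is an $\varepsilon$-disperser.

\subsection{Thick sets}

For $\cX\subseteq\Lambda^E$, let $\dns(\cX)=|\cX|/|\Lambda^E|$. We write $\cX|_F$ for the projection to $F\subseteq E$, and $x_{-e}$, $\cX_{-e}$ for projections to $E\setminus\{e\}$. An \emph{$e$-line} is a set of $|\Lambda|$ strings that agree outside the coordinate $e$. A \emph{line} is an $e$-line for some $e\in E$.

\begin{definition}[\cite{RM99}]
A set $\cX\subseteq\Lambda^E$ is \emph{$\delta$-thick} if every line that meets $\cX$ contains at least $\delta|\Lambda|$ points of $\cX$.
\end{definition}

The following two statements are standard \cite{RM99,GPW15,CKLM19}, apart from the weights in the second.

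\begin{fact}\label{fact:thick}
Let $\cX\subseteq\Lambda^E$ be $\delta$-thick.
\begin{enumerate}
\item For all $e\in E$ and $\Gamma\subseteq\Lambda$, the set $\{x_{-e}:x\in\cX,\ x_e\in\Gamma\}$ is $\delta$-thick.
\item For all $F\subseteq E$, we have $\dns(\cX|_F)\le\delta^{-|E\setminus F|}\cdot\dns(\cX)$.
\end{enumerate}
\end{fact}

\begin{proof}
Let $x\in\cX$ with $x_e\in\Gamma$, and let $e'\ne e$. The points of $\cX$ on the $e'$-line through $x$ all have the entry $x_e$, and they project to distinct points on the $e'$-line through $x_{-e}$. This proves the first item. Every point of $\cX_{-e}$ has at least $\delta|\Lambda|$ extensions in $\cX$, so $\dns(\cX_{-e})\le\dns(\cX)/\delta$. Since $\cX_{-e}$ is again $\delta$-thick, the second item follows by iteration.
\end{proof}

Given $h:\Lambda^E\to\mathbb{R}_{\ge0}$, let $M_eh(x)$ be the maximum of $h$ on the $e$-line through $x$. If $h$ is the indicator $\mathbf{1}_{\cX}$ of a set $\cX$, then $\E[M_eh]=\dns(\cX_{-e})$.

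\begin{lemma}[pruning]\label{lem:prune}
For all $\cX\subseteq\Lambda^E$, $\delta>0$, and $h:\Lambda^E\to\mathbb{R}_{\ge0}$, there is a possibly empty $\delta$-thick set $\cX'\subseteq\cX$ such that
\[
\E[h\cdot\mathbf{1}_{\cX\setminus\cX'}]\le\delta\sum_{e\in E}\E[M_eh].
\]
\end{lemma}

\begin{proof}
While some line contains at least one but fewer than $\delta|\Lambda|$ remaining points, delete those points. Every line is used at most once. The total value of $h$ deleted from an $e$-line is at most $\delta$ times the sum of $M_eh$ over that line. Now sum over all lines.
\end{proof}

\section{The monotone composition theorem}\label{sec:monotone}

We prove the following more general form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:general}
Let $f:\B^m\to\B$ and $g:\B^n\to\B$ be monotone and non-constant, let $S\subseteq\B^\ell\times\cO$ be a search problem, and let $\gd:\Lambda\times\Lambda\to\B$ be an $\varepsilon$-disperser. Put $q=\Q(S)$, $N=m\ell$, and $\Delta=\log\frac{1}{256\varepsilon N^3}$. If $S\diamond\gd$ reduces to $\mKW_g$, then
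\[
\log\LL(\mKW_f\diamond\mKW_g)\ge\log\LL(\mKW_f)+q\Delta/6-\log(24m).
\]
\end{theorem}

We first pass to a more convenient problem $P$. We then state the structure theorem, derive the lower bound from it, and prove it. The parameters for Theorem~\ref{thm:main} are set in Section~\ref{sec:parameters}.

\subsection{Reductions}\label{sec:reductions}

As in \cite{KRW95,RMNPR24}, we may force the players to answer in a row that solves $\mKW_f$. In the problem $P$, Alice holds $(X,a)\in\Lambda^{m\times\ell}\times f^{-1}(1)$ and Bob holds $(Y,b)\in\Lambda^{m\times\ell}\times f^{-1}(0)$. They must output $(i,o)$ such that $a_i>b_i$ and $o$ solves $S\diamond\gd$ on the rows $X_i,Y_i$.

The problem $P$ reduces to $\mKW_f\diamond\mKW_g$. Indeed, let $\rho_A,\rho_B,\rout$ reduce $S\diamond\gd$ to $\mKW_g$. Alice replaces her $i$-th row by $\rho_A(X_i)$ if $a_i=1$, and by $0^n$ otherwise. Bob replaces his by $\rho_B(Y_i)$ if $b_i=0$, and by $1^n$ otherwise. Applying $g$ to the new rows gives $a$ and $b$. If Alice has $1$ and Bob has $0$ in the entry $(i,j)$, then $a_i=1$ and $b_i=0$, and $(i,\rout(j))$ solves $P$.

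It therefore suffices to bound $\LL(P)$. Fixing $X$ and $Y$ shows that $\LL(P)\ge\LL(\mKW_f)$, so we may assume that $q,\Delta>0$. Let $s\ge1$ be the largest integer smaller than $2^{q\Delta/6}$, so that $2s\ge2^{q\Delta/6}$. The hardness of the inner problem enters through the following theorem, proved in Section~\ref{sec:lifting}.

\begin{theorem}[lifting on thick sets]\label{thm:lifting}
Let $\gd$ be an $\varepsilon$-disperser, let $N\ge1$, and suppose that $\Delta=\log\frac{1}{256\varepsilon N^3}>0$. Let $S'$ be a search problem on $\B^E$ with $|E|\le N$, and let $\cT\subseteq\Lambda^E$ be non-empty and $\frac1{4N}$-thick. Then
\[
\CC(S'\diamond\gd\mid\cT\times\cT)\ge\Q(S')\cdot\Delta/2.
\]
\end{theorem}

For $U\subseteq[m]$, let $S^U$ be the following problem: given $Z\in\B^{U\times[\ell]}$, find $(i,o)$ with $i\in U$ and $o\in S(Z_i)$.

\begin{corollary}\label{cor:hard}
If $\cT\subseteq\Lambda^{U\times[\ell]}$ is non-empty and $\frac1{4N}$-thick, then no protocol with at most $s$ leaves solves $S^U\diamond\gd$ on $\cT\times\cT$.
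\end{corollary}

\begin{proof}
If $U$ is empty, there is no valid output at all. Otherwise $\Q(S^U)\ge q$, since a tree for $S^U$ can be run on a matrix with identical rows. By Lemma~\ref{lem:split}, a protocol with at most $s$ leaves would give one of depth at most $3\log s<q\Delta/2$, contradicting Theorem~\ref{thm:lifting}.
\end{proof}

In particular, $\LL(P)>s$: fix $a$ and $b$, and take $U=[m]$ and $\cT=\Lambda^{m\times\ell}$.

\subsection{The structure theorem}

We abbreviate $\mL(\cA\times\cB)=\LL(\mKW_f|\cA\times\cB)$. For a rectangle $R=\cX\times\cY$ of inputs of $P$ and a matrix $W\in\Lambda^{m\times\ell}$, let
\[
\cA_W=\{a:(W,a)\in\cX\},\qquad\cB_W=\{b:(W,b)\in\cY\}.
\]
Following \cite{RMNPR24}, let $\gamma(R)$ be the average of $\mL(\cA_W\times\cB_W)$ over all $W$. This measure is subadditive under cuts, because each term is. Its value on the whole domain is $\LL(\mKW_f)$.

\begin{theorem}[structure theorem]\label{thm:structure}
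If $\LL(P|R)\le s$, then $\gamma(R)\le2m$.
\end{theorem}

The lower bound follows by a short induction, which plays the role of the protocol decomposition of \cite{T14,KM18}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We show that every rectangle $R$ with $L=\LL(P|R)\ge s$ satisfies
\begin{equation}\label{eq:induction}
\frac{\gamma(R)}{2m}\le\frac{6L}{s}-2.
\end{equation}
For $L=s$ this follows from Theorem~\ref{thm:structure}. For $L>s$, divide $R$ as in Lemma~\ref{lem:split}. Apply Theorem~\ref{thm:structure} to the pieces of size less than $s$, and the induction hypothesis to the others. According as none, one, or both of $L_0,L_1$ are at least $s$, subadditivity bounds $\gamma(R)/(2m)$ by
\[
4,\qquad 3+\Bigl(\frac{6(L-s)}{s}-2\Bigr),\qquad\text{or}\qquad 2+\Bigl(\frac{6(L_0+L_1)}{s}-4\Bigr).
\]
Each of these is at most $6L/s-2$, proving \eqref{eq:induction}. Since $\LL(P)>s$, we may apply \eqref{eq:induction} to the whole domain, and obtain
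\[
\LL(\mKW_f)\le 12m\cdot\LL(P)/s\le24m\cdot2^{-q\Delta/6}\cdot\LL(P).\qedhere
\]
\end{proof}

\subsection{Proof of the structure theorem}

For a partial assignment $\alpha\in\{0,1,*\}^m$, let $U_\alpha=\{i:\alpha_i=*\}$, and let $\cA_W^\alpha$ be the set of vectors in $\cA_W$ that agree with $\alpha$ outside $U_\alpha$. For $V\in\Lambda^{U_\alpha\times[\ell]}$, define
\[
h_\alpha(V)=\max\bigl\{\mL(\cA_W^\alpha\times\cB_W):W\in\Lambda^{m\times\ell}\text{ extends }V\bigr\}.
\]
Choose $\alpha$ that maximizes $\E[h_\alpha]$, and write $U=U_\alpha$, $h=h_\alpha$, and $\mu=\E[h]$. The assignment $*^m$ shows that $\gamma(R)\le\mu$, so it suffices to prove that $\mu\le2m$.

Consider an entry $e=(i,j)\in U\times[\ell]$. Let $\alpha^0,\alpha^1$ be obtained by setting $\alpha_i$ to $0$ and $1$, and let $V^-$ be $V$ without its $i$-th row. Every $W$ that extends a point of the $e$-line through $V$ also extends $V^-$. Since $\cA_W^\alpha$ is the disjoint union of $\cA_W^{\alpha^0}$ and $\cA_W^{\alpha^1}$, subadditivity gives
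\[
M_eh(V)\le h_{\alpha^0}(V^-)+h_{\alpha^1}(V^-).
\]
Hence $\E[M_eh]\le2\mu$, by the choice of $\alpha$. Apply Lemma~\ref{lem:prune} to the set $\{V:h(V)>m\}$ with weight $h$ and $\delta=\frac1{4N}$, and let $\cT$ be the resulting thick set. If $\cT$ is empty, then
\[
\mu\le m+\E[h\cdot\mathbf{1}_{\{h>m\}}]\le m+\frac1{4N}\cdot N\cdot2\mu=m+\frac\mu2,
\]
and so $\mu\le2m$.

It remains to rule out that $\cT$ is non-empty. For each $V\in\cT$, fix an extension $W=W^V$ with $\mL(\cA_W^\alpha\times\cB_W)>m$, and fix any $a^V\in\cA_W^\alpha$. There is a vector $b^V\in\cB_W$ such that $b^V_i=1$ whenever $\alpha_i=1$. Otherwise, Bob could solve $\mKW_f$ on $\cA_W^\alpha\times\cB_W$ with at most $m$ leaves, by announcing an index $i$ with $\alpha_i=1$ and $b_i=0$.

Now, given $V,V'\in\cT$, let the players run an optimal protocol for $P$ on $R$ with the inputs $(W^V,a^V)\in\cX$ and $(W^{V'},b^{V'})\in\cY$. For every $i\notin U$ we have $a^V_i=\alpha_i\le b^{V'}_i$. Thus the output $(i,o)$ has $i\in U$, and it solves $S^U\diamond\gd$ on $(V,V')$. This protocol has at most $s$ leaves, so $\cT$ is empty by Corollary~\ref{cor:hard}.\qed

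\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:parameters}

If $qt=0$, the theorem follows from $\LL(P)\ge\LL(\mKW_f)$, so assume that $q,t\ge1$. The gadget is an $\varepsilon$-disperser for $\varepsilon=2^{-\eta t/3}$. If $t\ge c$, then both $1$ and $\log N$ are at most $t/c$, and therefore
\[
\Delta=\frac{\eta t}{3}-8-3\log N\ge\Bigl(\frac{160}{3}-11\Bigr)\frac tc\ge\frac{42t}{c},\qquad\log(24m)\le\frac{6t}{c}.
\]
Hence $q\Delta/6-\log(24m)\ge qt/c$, and Theorem~\ref{thm:general} gives the result.

If $t<c$, then $m=\ell=q=1$ and $\LL(\mKW_f)=1$. The gadget takes both values, and no output of $S$ is correct for both. Thus $\log\LL(P)\ge1>qt/c$.\qed

\section{A lifting theorem for thick sets}\label{sec:lifting}

In this section we prove Theorem~\ref{thm:lifting}. The simulation is that of \cite{RM99}, in the form given in \cite{GPW15,CKLM19}, with the following lemma in place of their projection lemma.

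\subsection{The projection lemma}

\begin{lemma}\label{lem:project}
Let $\gd$ be an $\varepsilon$-disperser, let $\cX,\cY\subseteq\Lambda^F$ be non-empty and $2\varepsilon$-thick, and let $e\in F$ and $\beta\in\B$. For some $w\in\Lambda$, the sets
\[
\cX^w=\{x_{-e}:x\in\cX,\ \gd(x_e,w)=\beta\},\qquad\cY^w=\{y_{-e}:y\in\cY,\ y_e=w\}
\]
are non-empty and $2\varepsilon$-thick, and satisfy
\[
\dns(\cX^w)\cdot\dns(\cY^w)\ge\tfrac12\cdot\dns(\cX_{-e})\cdot\dns(\cY).
\]
The same holds with the roles of the players exchanged.
\end{lemma}

\begin{proof}
Thickness holds for every $w$ by Fact~\ref{fact:thick}. Fix $x'\in\cX_{-e}$. Let $\Gamma$ be the set of symbols that extend $x'$ to a point of $\cX$, and let $\Gamma'=\{w:x'\notin\cX^w\}$. The gadget equals $1-\beta$ on $\Gamma\times\Gamma'$, and $|\Gamma|\ge2\varepsilon|\Lambda|$, so $|\Gamma'|<\varepsilon|\Lambda|$. Every $e$-line that meets $\cY$ contains at least $2\varepsilon|\Lambda|$ points of $\cY$. Hence $y_e\notin\Gamma'$ for at least half of the points $y\in\cY$. Summing over $x'$ gives
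\[
\sum_{w\in\Lambda}|\cX^w|\cdot|\cY^w|=\bigl|\{(x',y)\in\cX_{-e}\times\cY:x'\in\cX^{y_e}\}\bigr|\ge\tfrac12\cdot|\cX_{-e}|\cdot|\cY|.
\]
The largest of the $|\Lambda|$ terms on the left gives the required $w$. The last assertion holds because the definition of a disperser is symmetric.
\end{proof}

\subsection{The construction of the decision tree}

Fix a protocol of depth $C$ that solves $S'\diamond\gd$ on $\cT\times\cT$, and let $K=\frac1{8\varepsilon N}$. On input $z\in\B^E$, the tree maintains a vertex $v$ of the protocol, the set $F\subseteq E$ of unqueried coordinates, and non-empty $2\varepsilon$-thick sets $\cX,\cY\subseteq\Lambda^F$. It also keeps an extension $\hat x\in\cT$ of every $x\in\cX$ and, separately, an extension $\hat y\in\cT$ of every $y\in\cY$. The invariant is that for all $(x,y)\in\cX\times\cY$,
\[
(\hat x,\hat y)\text{ reaches }v,\qquad\text{and}\qquad\gd(\hat x_e,\hat y_e)=z_e\text{ for all }e\in E\setminus F.
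\]
Initially $v$ is the root, $F=E$, and $\cX=\cY=\cT$. These sets are $2\varepsilon$-thick, since $\Delta>0$ implies $2\varepsilon\le\frac1{4N}$. While $v$ is not a leaf, the tree performs one of the following steps.

\begin{itemize}
\item \textbf{Query.} Suppose that $\dns(\cX_{-e})\ge K\cdot\dns(\cX)$ for some $e\in F$. Query $z_e$, remove $e$ from $F$, and replace $\cX,\cY$ by the sets $\cX^w,\cY^w$ of Lemma~\ref{lem:project} for $\beta=z_e$. Every new string inherits the extension of an old string that witnesses its membership in $\cX^w$ or $\cY^w$. If the condition holds for $\cY$ instead, do the same with the roles exchanged.

\item \textbf{Message.} Suppose that no query applies, and say that Alice speaks at $v$ (the case of Bob is symmetric). Let $\cX_0$ be a set of at least half the strings of $\cX$ on whose extensions she sends the same bit, and move $v$ to the corresponding child. Replace $\cX$ by the $2\varepsilon$-thick subset of $\cX_0$ that Lemma~\ref{lem:prune} gives for $h=\mathbf{1}_{\cX_0}$. The density lost in pruning is at most
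\[
2\varepsilon\sum_{e\in F}\dns(\cX_{-e})\le2\varepsilon NK\cdot\dns(\cX)=\tfrac14\cdot\dns(\cX),
\]
so at least a quarter of $\cX$ survives.
\end{itemize}

Both steps preserve the invariant, and each either shrinks $F$ or moves $v$ down. When $v$ is a leaf, the tree outputs its label. To see that this output is correct, apply Lemma~\ref{lem:project} to each remaining $e\in F$ with $\beta=z_e$, updating the extensions as in a query step. (This is done only in the analysis.) We end with a pair $(\hat x,\hat y)\in\cT\times\cT$ that reaches $v$ and satisfies $\gd(\hat x_e,\hat y_e)=z_e$ for every $e\in E$. Hence the label of $v$ belongs to $S'(z)$.

\subsection{The query complexity of the tree}

Suppose that the tree makes $k$ queries on $z$. The product $\dns(\cX)\cdot\dns(\cY)$ starts at $\dns(\cT)^2$. Each query multiplies it by at least $K/2$, and each message by at least $1/4$. At the end $\cX,\cY\subseteq\cT|_F$ and $|E\setminus F|=k$, so Fact~\ref{fact:thick} gives
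\[
4^{-C}\cdot(K/2)^k\cdot\dns(\cT)^2\le\dns(\cT|_F)^2\le(4N)^{2k}\cdot\dns(\cT)^2.
\]
Therefore $2C\ge k\log\frac{K}{32N^2}=k\Delta$. Since $k\ge\Q(S')$ for some $z$, this proves Theorem~\ref{thm:lifting}, and completes the proof of Theorem~\ref{thm:main}.\qed

\section{The semi-monotone composition theorem}\label{sec:semi}

Let $g:\B^n\to\B$ be monotone and non-constant. In the problem $U_m\diamond\mKW_g$ of \cite{RMNPR24}, the players hold $X,Y\in\B^{m\times n}$. The vectors $a,b\in\B^m$ obtained by applying $g$ to the rows are promised to be distinct. A solution is an entry $(i,j)$ with $X_{i,j}\ne Y_{i,j}$, where in addition $X_{i,j}=a_i$ is required if $a_i\ne b_i$.

Let $\phi$ be an unsatisfiable CNF in the variables $z_1,\dots,z_\ell$, where as usual no clause mentions a variable twice. The problem $S_\phi$ asks for a clause that a given assignment violates. We identify a clause of width $w$ with the multilinear polynomial of degree $w$ over $\F_2$ that indicates its violating assignments. The \emph{Nullstellensatz degree} $\NS(\phi)$ is the least $d$ such that $1$ is a sum of polynomials of degree at most $d$, each a multiple of a clause or of some $z_i^2-z_i$.

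\begin{theorem}[{semi-monotone composition theorem, cf.\ \cite[Theorem 4.1]{RMNPR24}}]\label{thm:semi}
Let $\eq$ be the equality function on $\Lambda=\B^t$, where $t\ge\max\{1,2\log\ell\}$. If $S_\phi\diamond\eq$ reduces to $\mKW_g$, then
\[
\log\LL(U_m\diamond\mKW_g)\ge m+\NS(\phi)\cdot t/2-3.
\]
\end{theorem}

As in \cite{RMNPR24}, we use the rank method of Razborov \cite{R90}. Put $d=\NS(\phi)$ and $K=|\Lambda|^\ell$. We write $I$ for identity matrices, and all matrices are over $\F_2$.

\begin{proposition}\label{prop:A}
There is a symmetric matrix $A$, indexed by $\Lambda^\ell\times\Lambda^\ell$, such that $A^2=I$ and $A$ has rank at most $r=4K\cdot2^{-dt/2}$ on every rectangle on which a single clause solves $S_\phi\diamond\eq$.
\end{proposition}

\subsection{The rank argument}

We prove Theorem~\ref{thm:semi} from the proposition. Let
\[
D=\begin{pmatrix}I&A\\A&I\end{pmatrix},\qquad M=D^{\otimes m}+I,
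\]
where $D$ is indexed by $\B\times\Lambda^\ell$. Since $A^2=I$, the matrix $D$ has rank $K$ and satisfies $D^2=0$. Hence $M^2=I$, and $M$ has full rank $(2K)^m$. Write the row and column indices of $M$ as $(a_i,x_i)_{i\in[m]}$ and $(b_i,y_i)_{i\in[m]}$. An entry of $M$ vanishes if $a=b$. It also vanishes if $a_i=b_i$ and $x_i\ne y_i$ for some $i$.

Let $\rho_A,\rho_B,\rout$ be the given reduction. Both players turn an index $(a_i,x_i)_{i\in[m]}$ into the matrix whose $i$-th row is $\rho_A(x_i)$ if $a_i=1$, and $\rho_B(x_i)$ otherwise. A protocol with $L$ leaves, extended arbitrarily outside the promise, then partitions $M$ into $L$ rectangles. Divide a rectangle with label $(i,j)$ into four parts according to $(a_i,b_i)$.

In the two parts with $a_i=b_i$, every entry has $a=b$ or $x_i\ne y_i$, so $M$ vanishes there. In the part with $(a_i,b_i)=(1,0)$, the pair $(x_i,y_i)$ always lies in
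\[
R_j=\{x:\rho_A(x)_j=1\}\times\{y:\rho_B(y)_j=0\},
\]
a rectangle on which $\rout(j)$ solves $S_\phi\diamond\eq$. Up to reordering, this part of $M$ is a submatrix of $A|_{R_j}\otimes D^{\otimes(m-1)}$, so its rank is at most $rK^{m-1}$. The same holds for the fourth part, since $A$ is symmetric. By the subadditivity of rank, $(2K)^m\le L\cdot2rK^{m-1}$. Thus $L\ge2^{m-1}K/r=2^{m+dt/2-3}$.\qed

\subsection{The existence of the matrix $A$}

The construction comes from \cite{PR18,RMNPRV20}, and the identity $A^2=I$ was observed in \cite{RMNPR24}. We include a direct proof.

\begin{proof}[Proof of Proposition~\ref{prop:A}]
Consider all products $\kappa\cdot u$ of degree less than $d$, where $\kappa$ is a clause and $u$ is a multilinear monomial in the variables outside $\kappa$. These products are multilinear, so by the definition of $d$ their span, as functions on $\F_2^\ell$, does not contain $1$. By linear duality, there is a multilinear polynomial $p$ with $\sum_zp(z)=1$ and $\sum_zp(z)\kappa(z)u(z)=0$ for all these products.

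The sum of a multilinear polynomial over a Boolean cube is its coefficient at the product of all the variables. Thus $p$ contains the monomial $z_1\cdots z_\ell$. Let $p_\kappa$ be the restriction of $p$ to the assignments that violate a clause $\kappa$ of width $w$. We claim that $\deg p_\kappa\le\ell-d$. Otherwise, take a monomial of $p_\kappa$ of maximal degree, and let $u$ be the product of the variables that occur neither in it nor in $\kappa$. Then $\deg u<d-w$ and $\sum_zp(z)\kappa(z)u(z)=1$, a contradiction.

Define $A_{x,y}=p(\eq(x_1,y_1),\dots,\eq(x_\ell,y_\ell))$, which is symmetric. A monomial $\prod_{i\in T}z_i$ of $p$ contributes to $A$ the Kronecker product $Q_T$ of $\ell$ matrices of order $|\Lambda|$, where the $i$-th is the identity if $i\in T$ and the all-ones matrix otherwise. The matrices $Q_T$ commute, so $A^2$ is the sum of the squares of these contributions. Since $|\Lambda|$ is even, $Q_T^2=0$ unless $T=[\ell]$. Hence $A^2=I$.

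On a rectangle where $\kappa$ is a solution, we may replace $p$ by $p_\kappa$ without changing $A$. Since $Q_T$ has rank $2^{t|T|}$ and $2^{-t/2}\le1/\ell$, the rank of $A$ there is at most
\[
K\sum_{k\ge d}\binom{\ell}{k}2^{-tk}\le K\cdot2^{-dt/2}\cdot(1+2^{-t/2})^\ell\le4K\cdot2^{-dt/2}.\qedhere
\]
\end{proof}

\begin{remark}
The additive constant in Theorem~\ref{thm:semi} is absorbed in the form $m+\Omega(dt)$ stated in \cite{RMNPR24}, whose proof likewise gives up two bits when it removes the promise. Concretely, if $\phi$ has no empty clause, then every $p_\kappa$ omits a variable, so we may also take $r=K\cdot2^{-t}$. This gives the bound $m+t-1$, and for $t\ge2$ the larger of the two bounds is at least $m+dt/8$.
\end{remark}

\section{Open questions}\label{sec:open}

Like the formal theorem of \cite{RMNPR24}, Theorem~\ref{thm:general} measures the outer function by protocol size, and our proof relies on the subadditivity of size. Does the same bound hold with $\CC$ in place of $\log\LL$ on both sides?

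Theorem~\ref{thm:general} is useful only when $1/\varepsilon$ is polynomially large in both $\ell$ and $m$, although lifting $S$ alone involves no dependence on $m$. Can the requirement on the gadget be made independent of the outer function?

\begin{thebibliography}{RMNPRV20}
\small

\bibitem[CFKMP19]{CFKMP19}
A.~Chattopadhyay, Y.~Filmus, S.~Koroth, O.~Meir, and T.~Pitassi. Query-to-communication lifting using low-discrepancy gadgets. arXiv:1904.13056, 2019.

\bibitem[CKLM19]{CKLM19}
A.~Chattopadhyay, M.~Kouck\'y, B.~Loff, and S.~Mukhopadhyay. Simulation theorems via pseudo-random properties. \emph{Computational Complexity}, 2019. arXiv:1704.06807.

\bibitem[CKMS26]{CKMS26}
N.~Chukhin, A.~S. Kulikov, I.~Mihajlin, and A.~V. Smal. Solving one of many instances is almost as hard as solving one. arXiv:2611.36230, 2026.

\bibitem[DM18]{DM18}
I.~Dinur and O.~Meir. Toward the KRW composition conjecture: cubic formula lower bounds via communication complexity. \emph{Computational Complexity}, 2018.

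\bibitem[EIRS01]{EIRS01}
J.~Edmonds, R.~Impagliazzo, S.~Rudich, and J.~Sgall. Communication complexity towards lower bounds on circuit depth. \emph{Computational Complexity}, 2001.

\bibitem[GMWW17]{GMWW17}
D.~Gavinsky, O.~Meir, O.~Weinstein, and A.~Wigderson. Toward better formula lower bounds: the composition of a function and a universal relation. \emph{SIAM Journal on Computing}, 2017.

\bibitem[GPW15]{GPW15}
M.~G\"o\"os, T.~Pitassi, and T.~Watson. Deterministic communication vs.\ partition number. In \emph{FOCS}, 2015.

\bibitem[H98]{H98}
J.~H{\aa}stad. The shrinkage exponent of De Morgan formulas is 2. \emph{SIAM Journal on Computing}, 1998.

\bibitem[KM18]{KM18}
S.~Koroth and O.~Meir. Improved composition theorems for functions and relations. In \emph{APPROX/RANDOM}, 2018.

\bibitem[KN97]{KN97}
E.~Kushilevitz and N.~Nisan. \emph{Communication Complexity}. Cambridge University Press, 1997.

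\bibitem[KRW95]{KRW95}
M.~Karchmer, R.~Raz, and A.~Wigderson. Super-logarithmic depth lower bounds via the direct sum in communication complexity. \emph{Computational Complexity}, 1995.

\bibitem[KW90]{KW90}
M.~Karchmer and A.~Wigderson. Monotone circuits for connectivity require super-logarithmic depth. \emph{SIAM Journal on Discrete Mathematics}, 1990.

\bibitem[LMMPZ22]{LMMPZ22}
S.~Lovett, R.~Meka, I.~Mertz, T.~Pitassi, and J.~Zhang. Lifting with sunflowers. In \emph{ITCS}, 2022.

\bibitem[M23]{M23}
O.~Meir. Toward better depth lower bounds: a KRW-like theorem for strong composition. arXiv:2306.00615, 2023.

\bibitem[MM22]{MM22}
Y.~Manor and O.~Meir. Lifting with inner functions of polynomial discrepancy. In \emph{APPROX/RANDOM}, 2022. arXiv:2404.07606.

\bibitem[PR18]{PR18}
T.~Pitassi and R.~Robere. Lifting Nullstellensatz to monotone span programs over any field. In \emph{STOC}, 2018.

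\bibitem[R90]{R90}
A.~A. Razborov. Applications of matrix methods to the theory of lower bounds in computational complexity. \emph{Combinatorica}, 1990.

\bibitem[RM99]{RM99}
R.~Raz and P.~McKenzie. Separation of the monotone NC hierarchy. \emph{Combinatorica}, 1999.

\bibitem[RMNPR24]{RMNPR24}
S.~F. de~Rezende, O.~Meir, J.~Nordstr\"om, T.~Pitassi, and R.~Robere. KRW composition theorems via lifting. \emph{Computational Complexity}, 2024. Preliminary version in \emph{FOCS}, 2020. Theorem numbers refer to arXiv:2007.02740.

\bibitem[RMNPRV20]{RMNPRV20}
S.~F. de~Rezende, O.~Meir, J.~Nordstr\"om, T.~Pitassi, R.~Robere, and M.~Vinyals. Lifting with simple gadgets and applications to circuit and proof complexity. In \emph{FOCS}, 2020.

\bibitem[T14]{T14}
A.~Tal. Shrinkage of De Morgan formulae by spectral techniques. In \emph{FOCS}, 2014.

\bibitem[WYY17]{WYY17}
X.~Wu, P.~Yao, and H.~Yuen. Raz--McKenzie simulation with the inner product gadget. \emph{Electronic Colloquium on Computational Complexity}, 2017.

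\end{thebibliography}

\end{document}
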